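\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{question}{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Necessity of Bellman functions]{Necessity of the Bellman condition and uniqueness of the Brascamp--Lieb inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ivanisvili and Volberg gave conditions on $B$ under which Gaussians maximize $\int_{\R^k}B(u_1(a_1\cdot x),\dots,u_n(a_n\cdot x))\,dx$ among functions of given masses. We prove the converse, for maps of any rank. If a continuous $B\ge0$ vanishes on the boundary of the orthant, then maximizers whose shape does not depend on the masses exist if and only if $B$ satisfies their homogeneity and Hessian conditions. We also settle the uniqueness problem for all $k$ and $n$: products of powers are the only Bellman functions if and only if the matrices $a_j\otimes a_j$ are linearly independent. In the dependent case we find sharp inequalities that cannot be obtained by majorizing $B$ by sums of such products.
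\end{abstract}

\maketitle

\section{Introduction}

\subsection{Brascamp--Lieb inequality}
The sharp form of Young's inequality for convolutions \cite{Be,BL} is a special case of the following estimate. Let $A_j:\R^k\to\R^{k_j}$, $j=1,\dots,n$, be linear surjections, and let $u_j\ge0$ be integrable functions on $\R^{k_j}$ with masses $m_j=\int u_j$. Then
\begin{equation}\label{BL}
\int_{\R^k}\prod_{j=1}^n u_j(A_jx)^{\theta_j}\,dx\le D(\theta)\prod_{j=1}^n m_j^{\theta_j}.
\end{equation}
By Bennett, Carbery, Christ and Tao \cite{BCCT}, $D(\theta)$ is finite exactly when $\theta$ belongs to the polytope
\[
\Pi=\Big\{\theta\in\R^n_+:\ \sum_j\theta_jk_j=k,\ \ \sum_j\theta_j\dim A_jV\ge\dim V\text{ for all subspaces }V\Big\}.
\]
Here $\R_+=[0,\infty)$. We assume throughout that $\Pi\neq\emptyset$. In the \emph{rank one} case $A_jx=\ip{a_j}{x}$ this only says that the vectors $a_j$ span $\R^k$. We call $y^\theta=\prod y_j^{\theta_j}$, with $\theta\in\R^n_+$ and $\sum\theta_jk_j=k$, a \emph{Young function}.

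Ivanisvili and Volberg \cite{IV} replaced $y^\theta$ by a general function $B$ and studied
\[
J_B(u)=\int_{\R^k}B(u(Ax))\,dx,\qquad u(Ax)=(u_1(A_1x),\dots,u_n(A_nx)),
\]
in rank one. They imposed five conditions: smoothness (L1), homogeneity of degree $k$ (L2), the inequality $\{\ip{Ca_i}{a_j}B_{y_iy_j}\}\le0$ for a symmetric matrix $C$ with $\ip{Ca_j}{a_j}>0$ (L3), nonnegativity and nontriviality (L4), and integrability on Gaussians (L5). Using the heat flow, as in \cite{CLL,BCCT}, they proved that multiples of fixed Gaussians maximize $J_B$ for all masses. They also showed that L1--L5 force $B$ to be a multiple of a Young function if $k=n$, or if $k=n-1\ge2$ and no second derivative of $B$ vanishes. For $1<k<n-1$ they gave counterexamples, in which two of the $a_j$ coincide.

Several later or parallel results are close to this one. When Lebesgue measure is replaced by a given Gaussian measure, L3 is equivalent to a Jensen inequality; see Ledoux \cite{Le}, Neeman \cite{Ne} and \cite[Theorem 1]{IV2}. Bennett and Bez \cite{BB} generate monotone quantities by closure operations, among them concave images and Brascamp--Lieb products. O'Neill \cite{ON} characterized the monotone $B$ vanishing on $\partial\R^n_+$ for which $J_B(u)\lesssim B(m)$, and found an example with non-Gaussian maximizers. These works leave the following open.

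\begin{question}
Which functions $B$ satisfy a sharp inequality of the kind found in \cite{IV}? For which vectors $a_j$ are Young functions the only ones?
\end{question}

\subsection{Bellman functions and the main results}
From now on $B:\R^n_+\to\R_+$ is continuous. Products and exponentials of vectors are taken coordinatewise.

\begin{definition}
A tuple $g=(g_1,\dots,g_n)$ of probability densities is a \emph{profile} for $B$ if $\prod_jg_j(A_jx)$ is not almost everywhere zero and
\[
J_B(u)\le J_B(mg)<\infty\qquad\text{for all integrable }u_j\ge0,\text{ where }m_j=\textstyle\int u_j .
\]
\end{definition}

A profile need not be Gaussian or regular. For a symmetric $k\times k$ matrix $C$ and vectors $z_j\in\R^{k_j}$ put
\[
\HH_CB(y;z)=\sum_{i,j}\ip{A_iCA_j^*z_j}{z_i}\,B_{y_iy_j}(y).
\]

\begin{definition}
A function $B\not\equiv0$ is a \emph{Bellman function} with matrix $C$ if all $\Gamma_j=A_jCA_j^*$ are positive definite and
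\begin{align}
&B(\lambda^{k_1}y_1,\dots,\lambda^{k_n}y_n)=\lambda^kB(y)\quad\text{for }\lambda>0,\label{hom}\\
&\HH_CB(\,\cdot\,;z)\le0\quad\text{as a distribution on }(0,\infty)^n,\text{ for every }z.\label{hess}
\end{align}
\end{definition}

In rank one these are the conditions L2--L4. For positive definite $\Gamma_j$ we write
\begin{gather*}
g_{\Gamma_j}(t)=(\det\Gamma_j)^{-1/2}e^{-\pi\ip{\Gamma_j^{-1}t}{t}},\qquad Q_j=A_j^*\Gamma_j^{-1}A_j,\\
q(x)=\big(\ip{Q_jx}{x}\big)_j,\qquad M_\theta=\sum_j\theta_jQ_j .
\end{gather*}

\begin{theorem}\label{T1}
\textup{(a)} Let $B$ be a Bellman function with matrix $C$. Then $C>0$,
\begin{equation}\label{inv}
B\big(ye^{-q(x)}\big)=e^{-\ip{C^{-1}x}{x}}B(y)\qquad(y\in\R^n_+,\ x\in\R^k),
\end{equation}
and for all integrable $u_j\ge0$
\begin{equation}\label{main}
J_B(u)\le\sqrt{\det C}\;B\Big(\frac{m_1}{\sqrt{\det\Gamma_1}},\dots,\frac{m_n}{\sqrt{\det\Gamma_n}}\Big),
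\end{equation}
with equality for $u_j=m_jg_{\Gamma_j}$.

\textup{(b)} Conversely, if $B\not\equiv0$ vanishes on $\partial\R^n_+$ and has a profile, then $B$ is a Bellman function.
\end{theorem}

Part (a) shows that L1 and L5 are not needed, and it evaluates the bound of \cite{IV} in closed form. Part (b) shows that L2 and L3 are necessary.

To treat an arbitrary $B$, let $R_j$ be the operation of setting $y_j=0$. For $S\subset\{1,\dots,n\}$ put
\[
B_S=\prod_{j\in S}(1-R_j)\prod_{j\notin S}R_j\,B .
\]
Then $B=\sum_SB_S$. The function $B_S$ depends only on the variables $y_j$, $j\in S$, and vanishes when one of them does.

\begin{theorem}\label{T2}
If $B$ has a profile, then it has a Gaussian profile $(g_{\Gamma_j})$. For every such profile and every $S$ with $B_S\not\equiv0$ there is a matrix $C_S>0$ such that $A_jC_SA_j^*=\Gamma_j$ for $j\in S$ and $B_S$ satisfies \eqref{inv} with $C=C_S$. Moreover, $B$ satisfies \eqref{hom}, and in the sense of distributions
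\begin{equation}\label{hessS}
\sum_S\sqrt{\det C_S}\;\HH_{C_S}B_S\le0 .
\end{equation}
\end{theorem}

Here is the answer to the second half of the Question.

\begin{theorem}\label{T3}
In rank one the following are equivalent.
\begin{enumerate}
\item[(a)] The matrices $a_1\otimes a_1,\dots,a_n\otimes a_n$ are linearly independent.
\item[(b)] Every Bellman function is a multiple of a Young function.
\item[(c)] Every $B$ with a profile is a finite linear combination of Young functions.
\end{enumerate}
If they fail, the functions satisfying \textup{L1--L5} span an infinite-dimensional space.
\end{theorem}

Thus for generic vectors uniqueness holds exactly when $n\le k(k+1)/2$. Statement (c) involves no differential condition on $B$. In Section~\ref{find} we describe the Bellman functions in the remaining cases as well.

The boundary condition in Theorem~\ref{T1}(b) cannot be dropped. In Section~\ref{ex} we show that a function with a profile need not even be a sum of Bellman functions. For functions that do not vanish on the boundary we do not know whether the necessary conditions of Theorem~\ref{T2} are always sufficient. They are when $k=n-1\ge2$ and the vectors are in general position (Corollary~\ref{young}).

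\subsection{Two reductions}\label{red}
Replace $A_j$ by $\Gamma_j^{-1/2}A_j$ and $u_j(t)$ by $u_j(\Gamma_j^{1/2}t)$. This preserves $J_B$, $Q_j$ and the Hessian conditions, and divides $m_j$ by $\sqrt{\det\Gamma_j}$. So once the $\Gamma_j$ are fixed we may assume that $\Gamma_j=I$. Then $Q_j=A_j^*A_j$, and the Gaussian tuple $g$ satisfies $g(Ax)=e^{-\pi q(x)}$.

Next, for a probability density $\rho\in C_c^\infty(\R^n)$ put $B^\rho(y)=\int B(e^\zeta y)\rho(\zeta)\,d\zeta$. This function is smooth in the open orthant, and it tends to $B$ locally uniformly on $\R^n_+$ as $\rho$ concentrates at $0$. The operation commutes with $B\mapsto B_S$. It preserves \eqref{hom}, \eqref{hess}, \eqref{inv} and profiles, since each dilation $y\mapsto e^\zeta y$ does. We call it \emph{regularization}.

\section{From the Bellman function to the inequality}

Let $B$ be a Bellman function and let $\Gamma_j=I$. By regularization and Fatou's lemma it suffices to prove Theorem~\ref{T1}(a) when $B$ is smooth in the open orthant.

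\begin{lemma}\label{Linv}
The matrix $C$ is positive definite and \eqref{inv} holds.
\end{lemma}

\begin{proof}
Put $F(\xi)=B(e^\xi)$. Fix $\xi$ and consider the bounded function $\Phi(x)=F(\xi-\pi q(x))\ge0$. We have $\tr(CQ_j)=k_j$, and \eqref{hom} gives $\sum k_jF_j=kF$, where subscripts on $F$ denote derivatives. Hence
\begin{align*}
\tr(C\nabla^2\Phi)+2\pi\operatorname{div}(x\Phi)
&=4\pi^2\sum_{i,j}(F_{ij}-\delta_{ij}F_j)\ip{CQ_ix}{Q_jx}\\
&=4\pi^2\,\HH_CB(y;z),
\end{align*}
where $y=e^{\xi-\pi q(x)}$ and $z_j=y_jA_jx$. Denote this expression by $-W$, so that $W\ge0$.

Integrate by parts against $\varphi=e^{-\varepsilon|x|^2}$. A cutoff justifies this, because $\Phi$ is bounded and $W\ge0$. For $2\varepsilon\|C\|\le\pi$ we get
\begin{equation}\label{test}
\begin{aligned}
0\le\int W\varphi&=\varepsilon\int\Phi\varphi\,\big(2\tr C-4\varepsilon\ip{Cx}{x}-4\pi|x|^2\big)\\
&\le2\varepsilon\int\Phi\varphi\,(\tr C-\pi|x|^2).
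\end{aligned}
\end{equation}
So $\int\Phi\varphi|x|^2$ is bounded by a constant multiple of the integral of $\Phi$ over a fixed ball. Letting $\varepsilon\to0$ gives $(1+|x|^2)\Phi\in L^1$. Now \eqref{test} shows that $\int W\varphi\to0$, so $W=0$.

For $\widehat\Phi(w)=\int\Phi e^{-2\pi i\ip{x}{w}}dx$, the equation $W=0$ reads $\ip{w}{\nabla\widehat\Phi}=-2\pi\ip{Cw}{w}\widehat\Phi$. Therefore
\[
\widehat\Phi(w)=\widehat\Phi(0)e^{-\pi\ip{Cw}{w}} .
\]
For some $\xi$ we have $\widehat\Phi(0)>0$, and the Riemann--Lebesgue lemma gives $C>0$. Then $\Phi(x)=\Phi(0)e^{-\pi\ip{C^{-1}x}{x}}$ for every $\xi$, which is \eqref{inv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}\textup{(a)}]
Write $u_j=f_jg_j$, where $g_j(t)=e^{-\pi|t|^2}$. Let $X_t$ be a Brownian motion in $\R^k$ such that $X_1$ has density $g_C$. Then $A_jX_1$ has density $g_j$, and \eqref{inv} gives
\begin{equation}\label{gauss}
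J_B(u)=\sqrt{\det C}\;\E\,B\big(f(AX_1)\big).
\end{equation}
It remains to show that $\E B(f(AX_1))\le B(m)$. This is the Gaussian Jensen inequality of \cite{Le,Ne,IV2}, whose proof we recall.

If $1/N\le f_j\le N$, consider the martingales $Y_j(t)=\E[f_j(A_jX_1)\mid X_t]=h_j(t,A_jX_t)$. By It\^o's formula the drift of $B(Y(t))$ is $\frac1{4\pi}\HH_CB(Y;\nabla h)\le0$. So $\E B(Y(1))\le B(Y(0))=B(m)$. The general case follows by truncation and Fatou's lemma. Constant $f_j$ give equality.
\end{proof}

\section{From the inequality to the Bellman function}

In this section $B$ has a profile $g$, and $\BB(m)=J_B(mg)$.

\subsection{Growth of $B$}
We use the following result of O'Neill \cite[Lemma 3 of the arXiv version]{ON}, based on a construction of Demmel and Rusciano \cite{DR}. There is $c>0$ such that for every $\lambda\in(0,\infty)^n$ some parallelepiped $E\subset\R^k$ satisfies
\[
|A_jE|\le\lambda_j\quad\text{for all }j,\qquad |E|\ge c\min_{\theta\in\Pi}\lambda^\theta .
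\]
It is stated there for $\log\lambda_j\in\{0,1,2,\dots\}$. Dilation and rounding give the general case.

Take $\lambda_j=1/y_j$ and $u_j=y_j\mathbf 1_{E_j}$, where $E_j\supset A_jE$ and $|E_j|=1/y_j$. Then $B(y)|E|\le\BB(1,\dots,1)$. Hence, with a new constant $c$,
\begin{equation}\label{growth}
B(y)\le c\sum_{\theta\text{ a vertex of }\Pi}y^\theta,\qquad y\in\R^n_+ .
\end{equation}

By \eqref{BL}, \eqref{growth} and dominated convergence, $J_B$ is continuous on nonnegative $L^1$ tuples. Indeed, every convergent sequence in $L^1$ has a dominated subsequence that converges almost everywhere. In particular $\BB$ is continuous. By \eqref{BL} it also satisfies a bound \eqref{growth}, so $J_\BB$ is finite.

\subsection{Gaussian profiles}
Let $\G$ be the set of tuples $h$ of probability densities with $J_B(mh)=\BB(m)$ for all $m$. It is closed in $L^1$. For Young functions, the passage from arbitrary maximizers to Gaussian ones is known. We follow the scheme of \cite[Section 6]{BCCT}: Ball's convolution argument, products and dilations to gain moments, and the central limit theorem. Since $B$ is not multiplicative, we have to work with $\BB$ as well, and with all masses at once.

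\begin{lemma}\label{Lball}
Let $f,h\in\G$ and $|ad-bc|=1$. Put
\[
U_j(s,t)=f_j(as+bt)\,h_j(cs+dt),\qquad p_j(s)=\int U_j(s,t)\,dt .
\]
Then $p\in\G$. Moreover, for almost every $z\in\R^k$ at which all $p_j(A_jz)>0$, the tuple $U_j(A_jz,\cdot)/p_j(A_jz)$ belongs to $\G$.
\end{lemma}

\begin{proof}
For any tuple $v$ of probability densities, Fubini's theorem gives
\[
J_\BB(mg)-J_\BB(mv)=\int_{\R^k}\Big[\BB\big(mg(Ax)\big)-J_B\big(mg(Ax)\,v\big)\Big]dx .
\]
The integrand is nonnegative, so $J_\BB(mv)\le J_\BB(mg)$. We claim that equality holds for all $m$ if and only if $v\in\G$. Sufficiency is clear. If equality holds, then for almost every $x$ the integrand vanishes for a countable dense set of $m$, hence for all $m$. Choosing such an $x$ with all $g_j(A_jx)>0$, we get $v\in\G$.

The map $(z,x)\mapsto(az+bx,cz+dx)$ preserves Lebesgue measure on $\R^k\times\R^k$. Therefore
\begin{align*}
J_\BB(mg)=J_\BB(mf)&=\iint B\big(mf(Az)h(Ax)\big)\,dx\,dz=\int J_B\big(mU(Az,\cdot)\big)\,dz\\
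&\le\int\BB\big(mp(Az)\big)\,dz=J_\BB(mp)\le J_\BB(mg).
\end{align*}
Both inequalities are thus equalities. The second gives $p\in\G$. The first, used for a countable dense set of $m$, gives the statement about slices.
\end{proof}

\begin{lemma}\label{Lclt}
The set $\G$ contains a tuple of centered Gaussians.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{Lball} to $f(\lambda s)h(t/\lambda)$ and to $f(s-t)h(t)$. We see that $\G$ is closed under common dilations, under the reflection $\tilde f(t)=f(-t)$, and under convolution. Put $h=g*\tilde g\in\G$. Each $h_j$ is bounded below by a positive constant near $0$.

Suppose that $f\in\G$ is also bounded below near $0$, and that $\int f_j|t|^r\,dt<\infty$ for all $j$. Consider the slices
\[
t\mapsto f_j(t)\,h_j(A_jz+\lambda t),\qquad 1\le\lambda\le2,\quad |z|<\delta .
\]
For small $\delta$ they are bounded below near $0$. For each $\lambda$ and almost every $z$, they belong to $\G$ after normalization. Also
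\[
\int_1^2\!\!\int_{|z|<\delta}h_j(A_jz+\lambda t)\,dz\,d\lambda\le c\int h_j(w)\,\big|\{\lambda:|w-\lambda t|\le c\}\big|\,dw\le\frac{c'}{|t|}.
\]
So for a suitable pair $(\lambda,z)$ the slices have finite moments of order $r+1$. Starting from $f=h$ and $r=0$, two steps give $f\in\G$ with finite second moments.

The densities $f_j*\tilde f_j$ are centered and have finite nondegenerate covariances. By Prokhorov's central limit theorem in total variation (see \cite{BC}), their convolution powers of order $N$, rescaled by $\sqrt N$, converge in $L^1$ to centered Gaussians. These powers lie in the closed set $\G$.
\end{proof}

\subsection{The Euler--Lagrange equation}
From now on $g$ is a Gaussian profile, and we assume $\Gamma_j=I$. Note that $M_\theta>0$ for every $\theta\in\Pi$: apply the dimension condition to $V=\bigcap_{\theta_j>0}\ker A_j$. Together with \eqref{growth}, this shows that $B(me^{-\pi q(x)})$ has Gaussian decay in $x$, locally uniformly in $m\in\R^n_+$.

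\begin{lemma}\label{Lel}
Let $l\in S$, and let $\varphi$ be a measurable function of polynomial growth on $\R^{k_l}$ with $\int\varphi g_l=0$. Then
\begin{equation}\label{EL}
\int_{\R^k}B_S\big(me^{-\pi q(x)}\big)\,\varphi(A_lx)\,dx=0\qquad\text{for all }m\in\R^n_+ .
\end{equation}
\end{lemma}

\begin{proof}
By dominated convergence we may assume that $\varphi$ is bounded and $B$ is regularized. Then $y_lB_{y_l}$ also obeys a bound \eqref{growth} in absolute value. Put
\[
H(m)=\int B(me^{-\pi q(x)})\varphi(A_lx)\,dx .
\]
Replace $m_lg_l$ by $m_lg_l(1+\varepsilon\varphi)$, which has the same mass. Maximality at $\varepsilon=0$ gives $m_l\,\partial H/\partial m_l=0$ in the open orthant. Since $H$ is continuous on $\R^n_+$, we obtain $(1-R_l)H=0$. The operations $R_j$ commute with the map $B\mapsto H$, and \eqref{EL} follows.
\end{proof}

In logarithmic coordinates \eqref{EL} is a system of convolution equations. The next lemma solves it, and is the main step of the proof. In it the index $j$ runs over $S$, which we identify with $\{1,\dots,s\}$.

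\begin{lemma}\label{Lkey}
Let $K\subset\R^s$ be a nonempty compact convex set on which $M_\theta>0$, and let $h_K(\xi)=\max_{\theta\in K}\ip{\theta}{\xi}$. Suppose that $F\not\equiv0$ is continuous on $\R^s$, that $|F|\le ce^{h_K}$, and that
\begin{equation}\label{conv}
\int_{\R^k}F(\xi-\pi q(x))\,\big(2\pi\ip{Q_lx}{x}-k_l\big)\,dx=0\qquad(\xi\in\R^s,\ 1\le l\le s).
\end{equation}
Then there is $C>0$ with $C^{-1}\in\mathcal L:=\operatorname{span}\{Q_j\}$ such that
\[
F(\xi-q(x))=e^{-\ip{C^{-1}x}{x}}F(\xi)\qquad\text{for all }\xi,x .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: an ideal.} Let $\Omega$ be the open $\delta$-neighborhood of $K$, with $\delta$ so small that $M_\theta\ge\varepsilon I$ on $\Omega$. Let $\mathcal M$ be the algebra of holomorphic functions of polynomial growth on the tube $T=\Omega+i\R^s$. Let $\mathcal S\subset\mathcal M$ consist of those that decay faster than every power of $|z|$. For $\psi\in\mathcal S$ put
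\[
\check\psi(\xi)=(2\pi)^{-s}\int_{\R^s}\psi(\theta+i\tau)\,e^{-\ip{\theta+i\tau}{\xi}}\,d\tau .
\]
By Cauchy's theorem this does not depend on $\theta\in\Omega$. Optimizing in $\theta$ gives $|\check\psi(\xi)|\le ce^{-h_K(\xi)-\delta|\xi|}$. So $\Lambda(\psi)=\int F\check\psi$ is well defined, and for $v\in\R^s$
\begin{equation}\label{shift}
\Lambda\big(e^{-\ip{z}{v}}\psi\big)=\int F(\xi-v)\,\check\psi(\xi)\,d\xi .
\end{equation}
Consider the ideal
\[
\mathcal I=\{\mu\in\mathcal M:\ \Lambda(\mu\psi)=0\text{ for all }\psi\in\mathcal S\}.
\]
For $\psi=\exp(t\sum z_j^2+\ip{z}{\xi_0})$, the function $\check\psi$ is the heat kernel centered at $\xi_0$. Letting $t\to0$, we see that $1\notin\mathcal I$, and that
\begin{equation}\label{crit}
e^{-\ip{z}{v}}-\kappa\in\mathcal I\quad\Longrightarrow\quad F(\xi-v)=\kappa F(\xi)\ \text{ for all }\xi .
\end{equation}

\emph{Step 2: elements of $\mathcal I$.} Write $\operatorname{Re}N=(N+N^*)/2$. On $T$ we have $\operatorname{Re}M_z\ge\varepsilon I$. Hence $\|M_z^{-1}\|\le1/\varepsilon$, $(\det M_z)^{\pm1/2}\in\mathcal M$, and
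\begin{equation}\label{coer}
\operatorname{Re}M_z^{-1}=M_z^{-1}(\operatorname{Re}M_z)(M_z^{-1})^*\ge c(1+|z|)^{-2}I .
\end{equation}
Multiply \eqref{conv} by $\check\psi(\xi)$ and integrate in $\xi$. Fubini's theorem applies because $|F(\xi-\pi q(x))|\le ce^{h_K(\xi)-\pi\varepsilon|x|^2}$. By \eqref{shift}, the ideal $\mathcal I$ contains
\[
\int e^{-\pi\ip{M_zx}{x}}\big(2\pi\ip{Q_lx}{x}-k_l\big)\,dx=(\det M_z)^{-1/2}\big(\tr(M_z^{-1}Q_l)-k_l\big).
\]
Thus $E_l(z):=\tr(M_z^{-1}Q_l)-k_l$ belongs to $\mathcal I$ for each $l$.

\emph{Step 3: the matrix $C$.} Put $\ell(\theta)=\sum k_l\theta_l$. Suppose that some $\eta\in\R^s$ satisfies $M_\eta\ge0$, $\ell(\eta)\le0$ and $(M_\eta,\ell(\eta))\ne(0,0)$. By \eqref{coer}, the function
\[
\sum_l\eta_lE_l=\tr(M_z^{-1}M_\eta)-\ell(\eta)
\]
has real part at least $c(1+|z|)^{-2}$. It is therefore invertible in $\mathcal M$, which contradicts $1\notin\mathcal I$.

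So no such $\eta$ exists. It follows that $\ell(\theta)$ depends only on $M_\theta$, and that it defines a linear functional on $\mathcal L$ which is positive on nonzero positive semidefinite elements. Hence $\log\det M-\ell(M)$ attains its maximum over the positive definite $M\in\mathcal L$. Call the maximizer $C^{-1}$. Differentiation in the direction $Q_l$ gives $\tr(CQ_l)=k_l$.

\emph{Step 4: division.} Let $\mathcal L_{\mathbb C}$ be the complex span of the $Q_j$, and let $\mathcal P$ be the Hilbert--Schmidt projection of all complex $k\times k$ matrices onto it. Define
\[
\mathcal T_z:\mathcal L_{\mathbb C}\to\mathcal L_{\mathbb C},\qquad\mathcal T_zN=\mathcal P(M_z^{-1}NC).
\]
By \eqref{coer},
\[
\operatorname{Re}\tr(N^*\,\mathcal T_zN)=\operatorname{Re}\tr\big((NC^{1/2})^*M_z^{-1}(NC^{1/2})\big)\ge c(1+|z|)^{-2}\|N\|^2 .
\]
So $\mathcal T_z$ is invertible, and the entries of its inverse lie in $\mathcal M$. Now $M_z-C^{-1}\in\mathcal L_{\mathbb C}$, and
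\[
\mathcal T_z(M_z-C^{-1})=\mathcal P(C-M_z^{-1}).
\]
Since $\tr((C-M_z^{-1})Q_l)=-E_l$, the entries of the right side are linear combinations of the $E_l$ with constant coefficients. Consequently all entries of $M_z-C^{-1}$ lie in $\mathcal I$.

Finally, for $w_0\ge0$ the quotient $(e^{-w}-e^{-w_0})/(w-w_0)$ is entire in $w$ and bounded for $\operatorname{Re}w\ge0$. Hence $e^{-\ip{M_zx}{x}}-e^{-\ip{C^{-1}x}{x}}\in\mathcal I$ for every $x\in\R^k$. Apply \eqref{crit} with $v=q(x)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T2} and \ref{T1}\textup{(b)}]
Lemma~\ref{Lclt} gives a Gaussian profile. Fix any such profile and normalize it as above. Suppose that $B_S\not\equiv0$. By \eqref{growth}, $S$ is nonempty, the face
\[
K=\{\theta\in\Pi:\ \theta_j=0\text{ for }j\notin S\}
\]
is nonempty, and $F(\xi)=B_S(e^\xi)$ satisfies $|F|\le ce^{h_K}$. Lemma~\ref{Lel} with $\varphi(t)=2\pi|t|^2-k_l$ gives \eqref{conv}. So Lemma~\ref{Lkey} yields $C_S>0$ for which $B_S$ satisfies \eqref{inv}.

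Substitute this into \eqref{EL}. If $X_S$ has density $g_{C_S}$, we obtain $\E\varphi(A_lX_S)=0$ whenever $\int\varphi g_l=0$. Thus $A_lX_S$ has density $g_l$, that is, $A_lC_SA_l^*=I$ for $l\in S$.

Every symmetric matrix $Z$ is a difference of sums of matrices $x\otimes x$. Iterating \eqref{inv} therefore gives
\begin{equation}\label{torus}
B_S\big(y_1e^{\tr Q_1Z},\dots,y_ne^{\tr Q_nZ}\big)=e^{\tr C_S^{-1}Z}B_S(y).
\end{equation}
The choice $Z=(\log\lambda)C_S$ proves \eqref{hom} for each $B_S$, hence for $B$.

To prove \eqref{hessS}, regularize $B$ and fix $y\in(0,\infty)^n$ and $z$. Let $\chi$ be bounded and odd, and put $f_j(t)=y_j+\varepsilon\chi(\ip{z_j}{t})$. Then $u_j=f_jg_j$ has mass $y_j$. As in \eqref{gauss},
\[
J_B(u)=\sum_S\sqrt{\det C_S}\;\E\,B_S\big(f(AX_S)\big).
\]
This is maximal at $\varepsilon=0$, so its second derivative there is nonpositive:
\[
\sum_S\sqrt{\det C_S}\sum_{i,j}(B_S)_{y_iy_j}(y)\;\E\big[\chi(\ip{z_i}{A_iX_S})\,\chi(\ip{z_j}{A_jX_S})\big]\le0 .
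\]
Let $\chi$ run through truncations of the identity. The expectation tends to $\frac1{2\pi}\ip{A_iC_SA_j^*z_j}{z_i}$, and \eqref{hessS} follows.

If $B$ vanishes on $\partial\R^n_+$, then $B=B_{\{1,\dots,n\}}$, and \eqref{hessS} is \eqref{hess}. This proves Theorem~\ref{T1}(b).
\end{proof}

\subsection{Examples of necessity of the assumptions}\label{ex}
In the definition of a profile we required that $\prod g_j(A_jx)$ is not almost everywhere zero. This is automatic if $B\not\equiv0$ vanishes on the boundary, and it is needed in general. For $k=1$, $a_1=a_2=1$ and $B=|y_1-y_2|$, any two densities with disjoint supports are maximizers for all masses, while Gaussians are not.

Next we show that Theorem~\ref{T2} cannot be strengthened to a decomposition into Bellman functions. Let $a_1,a_2,a_3\in\R^2\times\{0\}$ be unit vectors at angles $2\pi/3$, and let $a_4=a_5=(0,0,1)$. Put
\begin{gather*}
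Y=(y_1y_2y_3)^{2/3},\qquad E=y_1y_2+y_2y_3+y_3y_1,\\
B=\tfrac1{\sqrt3}\sqrt{y_4y_5}\;E+(\sqrt{y_4}-\sqrt{y_5})^2\,Y .
\end{gather*}
The integral of $E(u(Ax))$ over the plane equals $\frac2{\sqrt3}E(m)$. That of $Y(u(Ax))$ is at most $Y(m)$, by the sharp Young inequality. With $H=\int\sqrt{u_4u_5}\le\sqrt{m_4m_5}$ we get
\begin{align*}
J_B(u)&\le\tfrac23HE(m)+(m_4+m_5-2H)Y(m)\\
&=(m_4+m_5)Y(m)+2H\big(\tfrac13E(m)-Y(m)\big).
\end{align*}
Since $E\ge3Y$, the right side is largest when $H=\sqrt{m_4m_5}$. Equality holds throughout for $u_j=m_je^{-\pi t^2}$, so $B$ has a profile. However,
\[
B(1,1,1,y_4,y_5)=y_4+y_5-(2-\sqrt3)\sqrt{y_4y_5}
\]
is strictly convex in $y_4$. Bellman functions are concave in each variable, so $B$ is not a sum of them.

\section{How to find all Bellman functions}\label{find}

Fix $C>0$, let $\Gamma_j=A_jCA_j^*$, and consider the polytope
\[
P=\{\theta\in\R^n_+:\ M_\theta=C^{-1}\}.
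\]
A Bellman function is nonnegative and concave in each variable. Hence it is nondecreasing in each variable and positive in the open orthant. By regularization it is enough to describe the smooth ones.

\begin{theorem}\label{T4}
Let $B$ be positive and $C^2$ in the open orthant, and put $f(\xi)=\log B(e^\xi)$. Then $B$ is a Bellman function with matrix $C$ if and only if, at every point, $\nabla f\in P$ and
\begin{equation}\label{reduced}
\sum_{i,j}f_{ij}\ip{A_iCA_j^*z_j}{z_i}\le\sum_jf_j\ip{\Gamma_jz_j}{z_j}\qquad\text{for all }z .
\end{equation}
\end{theorem}

\begin{proof}
For a Bellman function, expanding \eqref{inv} at $x=0$ gives $\sum f_jQ_j=C^{-1}$, so $\nabla f\in P$. Conversely, $\nabla f\in P$ gives $\sum k_jf_j=k$, which is \eqref{hom}. It remains to compare \eqref{hess} and \eqref{reduced} when $\nabla f\in P$.

After linear changes of variables we have $C=I$ and $\Gamma_j=I$, so that the $Q_j$ are orthogonal projections. Since $y_iy_jB_{y_iy_j}=B\,(f_{ij}+f_if_j-\delta_{ij}f_j)$ and $\sum f_jQ_j=I$, condition \eqref{hess} says that
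\[
\sum_{i,j}f_{ij}\ip{w_i}{w_j}\le\sum_jf_j|w_j|^2-\Big|\sum_jf_jw_j\Big|^2=\min_{x\in\R^k}\sum_jf_j|w_j-Q_jx|^2
\]
for all $w_j$ in the range of $Q_j$. Differentiating $\sum f_jQ_j=I$ gives $\sum_jf_{ij}Q_j=0$. So the left side does not change when $w_j$ is replaced by $w_j-Q_jx$. Therefore the condition is equivalent to $\sum f_{ij}\ip{w_i}{w_j}\le\sum f_j|w_j|^2$ for all such $w_j$, which is \eqref{reduced}.
\end{proof}

Thus $f$ is the sum of a linear function and a function of $\dim P$ variables. There are no Bellman functions with matrix $C$ if $P=\emptyset$. If $P=\{\theta\}$, they are the positive multiples of $y^\theta$.

\subsection{Case of a segment. New inequalities}
Let $\alpha\ne\beta$ be points of $P$. Put $\eta=\beta-\alpha$, $\theta(t)=\alpha+t\eta$ and $\widetilde Q_j=C^{1/2}Q_jC^{1/2}$. For $0<t<1$ let
\[
L(t)=\Big\|\sum_{\eta_j\neq0}\frac{\eta_j^2}{\theta_j(t)}\,\widetilde Q_j\Big\| .
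\]

\begin{corollary}\label{seg}
Let $h\in C^2(\R)$ and $0\le h'\le1$. Then
\[
B(y)=y^\alpha\exp h\Big(\sum_j\eta_j\log y_j\Big)
\]
is a Bellman function with matrix $C$ if and only if $h''L(h')\le1$ wherever $0<h'<1$. If $P=[\alpha,\beta]$, every $C^2$ Bellman function with matrix $C$ has this form.
\end{corollary}

\begin{proof}
The function $B$ is a $1$-homogeneous nondecreasing function of $(y^\alpha,y^\beta)$, so it extends continuously to $\R^n_+$. We have $\nabla f=\theta(h')\in P$. In the notation of the last proof, \eqref{reduced} becomes
\[
h''\Big|\sum\eta_jw_j\Big|^2\le\sum\theta_j(h')|w_j|^2 .
\]
For $0<h'<1$ this holds for all $w_j$ exactly when $h''L(h')\le1$. Where $h'\in\{0,1\}$ we have $h''=0$, and it holds trivially. The last assertion follows from $\nabla f\in P$.
\end{proof}

\begin{corollary}\label{power}
Let $\delta\in[0,1)$ be the least eigenvalue of $\sum_j\min(\alpha_j,\beta_j)\widetilde Q_j$. Then
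\[
B_p(y)=\big(y^{p\alpha}+y^{p\beta}\big)^{1/p}
\]
is a Bellman function, and so satisfies \eqref{main}, for $0<p\le1/(1-\delta)$.
\end{corollary}

\begin{proof}
Here $h(s)=p^{-1}\log(1+e^{ps})$, so $h''=pt(1-t)$ with $t=h'$. Whenever $\theta_j(t)>0$,
\[
\frac{t(1-t)\eta_j^2}{\theta_j(t)}=\theta_j(1-t)-\frac{\alpha_j\beta_j}{\theta_j(t)}\le\theta_j(1-t)-\min(\alpha_j,\beta_j).
\]
Since $\sum_j\theta_j(1-t)\widetilde Q_j=I$, we get $t(1-t)L(t)\le1-\delta$.
\end{proof}

For $p\le1$ this is an instance of the concave images of \cite{BB}. For $p>1$ it need not be. Take $C=I$ and the four vectors $(1,2)$, $(1,-2)$, $(3,1)$, $(3,-1)$ in $\R^2$. Then $P=[\alpha,\beta]$, where
\[
\alpha=\big(\tfrac14,\tfrac{25}{28},\tfrac67,0\big),\qquad\beta=\big(\tfrac{25}{28},\tfrac14,0,\tfrac67\big),\qquad\delta=\tfrac1{10}.
\]
So \eqref{main} holds for $B_p$ with $1<p\le10/9$.

This inequality cannot be obtained by majorizing $B_p$ by a finite sum $Y=\sum c_iy^{\theta^i}$, $c_i>0$, and applying \eqref{BL} to each term. Indeed, suppose that this gave the sharp bound at some $m\in(0,\infty)^4$. Then $Y=B_p$ on an orbit $\{y_0e^{-q(x)}:x\in\R^2\}$ with $y_0\in(0,\infty)^4$. Distinct Gaussians are linearly independent, so \eqref{inv} forces $\theta^i\in P$ for all $i$. Then $Y$ is a concave function of $(s,t)=(y^\alpha,y^\beta)$ that touches $(s^p+t^p)^{1/p}$ from above at an interior point of the quadrant. This is impossible for $p>1$.

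\subsection{Case of rank one. Uniqueness}

\begin{proof}[Proof of Theorem~\ref{T3}]
In rank one each $Q_j$ is a positive multiple of $a_j\otimes a_j$. Assume (a). Then $P$ has at most one point for every $C$, which gives (b).

Now let $B$ have a profile and let $B_S\not\equiv0$. By Lemma~\ref{Lkey}, $C_S^{-1}=\sum_{j\in S}\theta_jQ_j$ for some real $\theta_j$. By (a), the map $Z\mapsto(\tr Q_jZ)_{j\in S}$ is onto. So \eqref{torus} gives
\begin{equation}\label{mono}
B_S=c_S\prod_{j\in S}y_j^{\theta_j}.
\end{equation}
Since $B_S$ tends to zero with each of its variables, all $\theta_j>0$. Also $\sum\theta_j=\tr(C_SC_S^{-1})=k$. This gives (c).

Assume that (a) fails, and take $C=(\sum a_j\otimes a_j)^{-1}$. The point with coordinates $\ip{Ca_j}{a_j}>0$ belongs to $P$. A linear relation among the $Q_j$ then gives a segment $[\alpha,\beta]\subset P$. By Corollary~\ref{seg}, $h(s)=s/2+\varepsilon\chi(s)$ defines a Bellman function for every $\chi\in C_c^\infty(\R)$ and all small $\varepsilon$. These functions satisfy L1--L5, where L5 follows from \eqref{inv}, and they span an infinite-dimensional space. For $\varepsilon\chi\not\equiv0$ they are not real analytic, so (b) and (c) both fail.
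\end{proof}

\subsection{Case $k=n-1$. Young's inequality}
Suppose that any $k$ of the vectors $a_j$ are linearly independent and that $n\le2k-1$. Then condition (a) of Theorem~\ref{T3} holds. To see this, fix $j$ and split the other vectors into two groups of at most $k-1$ each. For each group choose a linear form that vanishes on it but not at $a_j$. The product of the two forms vanishes at every $a_i$ except $a_j$.

For $k=n-1$ we obtain a complete list, with no assumption on $B$ beyond continuity and nonnegativity.

\begin{corollary}\label{young}
Let $k=n-1\ge2$, and let any $k$ of the vectors $a_j$ be linearly independent. Then $B$ has a profile if and only if
\[
B(y)=c\,y^\theta+\sum_{j=1}^nc_j\prod_{i\ne j}y_i,\qquad c,c_j\ge0,\quad\theta\in(0,1)^n,\quad\sum_j\theta_j=k .
\]
\end{corollary}

\begin{proof}
Let $B$ have a profile. Each nonzero $B_S$ has the form \eqref{mono}, with $\sum_{j\in S}\theta_jQ_j=C_S^{-1}$. In particular $|S|\ge k$. Evaluating the quadratic forms at $C_Sa_l$ gives, for $l\in S$,
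\[
(1-\theta_l)\ip{C_Sa_l}{a_l}=\sum_{j\in S\setminus\{l\}}\theta_j\ip{Q_jC_Sa_l}{C_Sa_l}\ge0 .
\]
If $|S|=k$, it follows from $\sum\theta_j=k$ that all $\theta_j=1$. If $|S|=n$, the right side is positive, so all $\theta_j<1$. Setting $y_j=0$ gives $c_j\ge0$. Inequality \eqref{hessS} with $z=(1,0,\dots,0)$ gives $c\ge0$.

Conversely, such a $\theta$ lies in the relative interior of $\Pi$, where \eqref{BL} has Gaussian maximizers \cite{Ba,CLL}. The integrals of the remaining terms depend only on the masses.
\end{proof}

For $n=3$ and $k=2$ this says that, up to terms that integrate to products of the masses, the sharp Young inequality for convolutions is the only inequality with a profile.

\end{document}
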